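\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\title{Quantum periods in divisorial contractions via free curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of He and Sheshmani on divisorial contractions $g:Y\rightarrow X$ of terminal Fano threefolds. If $E$ is the exceptional divisor, their theorem states that the regularized quantum periods satisfy
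$$
\lim_{r\to+\infty}\hat{G}_{Y,rE}(t)=\hat{G}_X(t).
$$
We show that both sides are computed by the same family of free rational curves in $Y\setminus E$. The proof uses no degeneration formula, no classification and no factorization of birational maps. It applies to any center and in any dimension, whenever $X$ and $Y$ have the $\mathbb{Q}$-smoothings that define their periods.
\end{abstract}

\maketitle

\section{Introduction}

Under mirror symmetry, contracting a divisor on a Fano variety should correspond to sending a parameter of its Landau-Ginzburg model to zero. For quantum periods, this means keeping only the curve classes of degree zero on the exceptional divisor. He and Sheshmani studied this prediction for smooth Fano threefolds in \cite{HS25}, and then proved the following singular version.

\begin{theorem*}[cf. {\cite[Theorems 1.1 and 1.2]{HS26}}]
Let $X$ and $Y$ be $\mathbb{Q}$-factorial Fano threefolds with ordinary terminal singularities, and let $g:Y\rightarrow X$ be a divisorial contraction with exceptional divisor $E$. Suppose that $g(E)$ is either
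\begin{enumerate}
\item a point which is smooth, a quotient singularity, or of type cA/n; or
\item a smooth curve along which the singularities of $X$ are of type cA or cA/n.
\end{enumerate}
Then $\lim_{r\to+\infty}\hat{G}_{Y,rE}(t)=\hat{G}_X(t)$.
\end{theorem*}

The proof in \cite{HS26} builds a degeneration for each case in the classification of these contractions, globalizes it by the deformation theory of pairs, and applies the orbifold degeneration formula. He, Sheshmani and Yau \cite{HSY26} later removed the conditions on the center and allowed flips, still in dimension three. They define a period by logarithmic invariants of a resolution, which also makes sense without a $\mathbb{Q}$-smoothing. Their proof uses logarithmic degenerations and weak factorization, and it uses the orbifold degeneration formula to compare with orbifold invariants.

The purpose of this paper is to replace these tools by one dimension count for rational curves through a general point. We prove:

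\begin{theorem}[also Theorem \ref{thm:main}]\label{thm:intro}
Let $g:Y\dashrightarrow X$ be a birational map such that:
\begin{enumerate}
\item $X$ and $Y$ are terminal Fano varieties which admit $\mathbb{Q}$-smoothings;
\item $g^{-1}$ contracts no divisor.
\end{enumerate}
Let $E$ be an effective $\mathbb{Q}$-Cartier divisor on $Y$ whose support is the union of the divisors contracted by $g$. Then, coefficient by coefficient,
$$
\lim_{r\to+\infty}\hat{G}_{Y,rE}(t)=\hat{G}_X(t).
$$
\end{theorem}

This contains both cases of the theorem above. Indeed, $E$ is $\mathbb{Q}$-Cartier there because $Y$ is $\mathbb{Q}$-factorial, and the $\mathbb{Q}$-smoothings exist by Sano's theorem, which is already needed to define the periods.

The closest earlier work in method is that of Wu \cite[Lemma 2.4]{Wu26}. For a class of smooth varieties that includes Fano manifolds, he shows that reducible curves through a very general point do not contribute to the one-point descendant invariant. He attributes the estimate for pseudoindex at least two to a preprint of OpenAI, and earlier positivity results for this invariant to Starr. Our Proposition \ref{prop:vanishing} is the same argument, carried out in full for a terminal target with a subset of codimension two removed. The role of terminality is also familiar: positive discrepancies lower virtual dimensions in \cite{HS26,HSY26}, and here they lower actual dimensions. What we add is the observation that this vanishing, proved directly on the singular variety, handles the orbifold structure, the $\mathbb{Q}$-smoothing and the birational map together.

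The theorems of \cite{HS26} end with a consequence for limits of toric Landau-Ginzburg models. We prove the period condition for such a limit in Corollary \ref{cor:LG}. The Calabi-Yau compactification and polytope conditions are treated in \cite{HS26} by a brief separate argument, which does not depend on how the period identity is proved. We do not reprove or claim those two conditions.

\subsection*{Outline of the paper}

Section 2 fixes the definitions and lists the standard facts that we use. Section 3 expresses the quantum period as an integral over a closure of the space of free curves. Section 4 shows that this integral does not depend on the ambient Fano variety, and deduces Theorem \ref{thm:intro}. Section 5 applies the theorem to Laurent polynomials.

\section{Preliminaries}

\begin{convention}
We work over $\mathbb{C}$. A \emph{terminal Fano variety} is a normal projective variety $V$ with terminal singularities such that $-K_V$ is ample. The \emph{degree} of a map $u$ from a complete curve to $V$ is the rational number $\deg u^*(-K_V)$. It is positive if $u$ is non-constant. We write $D\cdot u=\deg u^*D$ for an $\mathbb{R}$-Cartier divisor $D$, and $e^{-D}$ for the locally constant function $u\mapsto e^{-D\cdot u}$ on a space of maps.

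An open subset of $V$ is \emph{big} if its complement has codimension at least two. Chow groups of Deligne-Mumford stacks have rational coefficients \cite{Vis89}.
\end{convention}

\subsection{Stable maps and free curves}

\begin{definition}[Stable maps through a point]
Let $V$ be a terminal Fano variety and $x\in V$. We denote by $M_d(V,x)$ the proper Deligne-Mumford stack of one-pointed genus zero stable maps $u:(C,p)\rightarrow(V,x)$ of degree $d$ \cite{BM96}. We denote by $\psi$ the first Chern class of the cotangent line at $p$.

The \emph{root} $C_0$ is the component of $C$ containing $p$. The \emph{tails} are the connected components of $\overline{C\setminus C_0}$. By stability, $u$ is non-constant on each tail, and there are at least two tails if $u$ is constant on the root.
\end{definition}

\begin{definition}[Free curves]
Let $W$ be a smooth quasi-projective variety. A non-constant map $u:\mathbb{P}^1\rightarrow W$ is \emph{free} if $u^*T_W$ is globally generated. We denote by $F_m(W,x)$ the stack of free maps $(\mathbb{P}^1,p)\rightarrow(W,x)$ of degree $\deg u^*T_W=m$.
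\end{definition}

Freeness is an open condition. Hence, if $V^\circ\subseteq V$ is a smooth open subset containing $x$, then $F_d(V^\circ,x)$ is an open substack of $M_d(V,x)$. A free map has degree at least $2$, since its differential $\mathcal{O}(2)\rightarrow u^*T_W$ is non-zero.

\begin{proposition}[cf. {\cite[II.1.7, II.3.5, II.3.11]{Kol96}}]\label{prop:free}
\leavevmode
\begin{enumerate}
\item Let $\mathcal{W}\rightarrow B$ be a smooth quasi-projective morphism. On the stack of free maps of degree $m$ from $(\mathbb{P}^1,p)$ to its fibres, evaluation at $p$ is a smooth morphism to $\mathcal{W}$ of relative dimension $m-2$. In particular, $F_m(W,x)$ is smooth of pure dimension $m-2$.
\item On a smooth projective variety, the non-free rational curves of bounded degree with respect to an ample divisor lie in a proper closed subset.
\end{enumerate}
\end{proposition}

Part (1) comes from $h^1(u^*T(-p))=0$, $h^0(u^*T(-p))=m$ and $\dim\operatorname{Aut}(\mathbb{P}^1,p)=2$. Part (2) holds because these curves sweep out a constructible set, while every rational curve through a very general point is free.

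\subsection{Quantum periods}

We use the periods of \cite[\S 2]{HS26}.

\begin{definition}[The orbifold case]\label{def:orbifold}
Let $V$ be a terminal Fano variety with quotient singularities, $\mathfrak{V}$ its canonical smooth stack, and $D$ an $\mathbb{R}$-Cartier divisor. Let $\mathcal{K}_d$ be the stack of genus zero twisted stable maps to $\mathfrak{V}$ of degree $d$ with one untwisted marking \cite{AV02,AGV08}. It is proper and has virtual dimension $\dim V+d-2$. Put
$$
p_d(V,D)=\int_{[\mathcal{K}_d]^{vir}}e^{-D}\,\psi^{d-2}\,\mathrm{ev}^*[\mathrm{pt}],
\qquad
\hat{G}_{V,D}(t)=1+\sum_{d\geq2}d!\,p_d(V,D)\,t^d,
$$
where $\psi$ is the cotangent class of the coarse curve. We write $\hat{G}_V=\hat{G}_{V,0}$.
\end{definition}

In \cite{HS26} one sums only over curve classes with surjective evaluation map. The other classes contribute zero, as the point can be chosen outside the image.

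\begin{definition}[The general case]\label{def:general}
A \emph{$\mathbb{Q}$-smoothing} of a terminal Fano variety $V$ is a flat projective morphism $\mathcal{V}\rightarrow B\ni0$ to a smooth connected curve such that:
\begin{enumerate}
\item $V_0=V$, and $-K_{\mathcal{V}/B}$ is $\mathbb{Q}$-Cartier and relatively ample;
\item $V_b$ has terminal quotient singularities for $b\neq0$.
\end{enumerate}
Given an $\mathbb{R}$-Cartier class $\mathcal{D}$ on $\mathcal{V}$ restricting to $D$, we define $p_d(V,D)$ and $\hat{G}_{V,D}$ to be those of $(V_b,\mathcal{D}|_{V_b})$ for $b\neq0$.
\end{definition}

\begin{remark}
Ampleness and terminality of the nearby fibres are automatic after shrinking $B$ (for the latter, see \cite[VI.5]{Nak04}). The class $\mathcal{D}$ exists after an \'etale base change: we have $H^2(V,\mathcal{O}_V)=0$ by Kawamata-Viehweg vanishing, so the relative Picard scheme is smooth over $B$ near $0$ \cite[9.5.19]{Kle05}. A $\mathbb{Q}$-smoothing of the pair $(V,D)$ in the sense of \cite{HS26} is one particular choice of $(\mathcal{V},\mathcal{D})$. Theorem \ref{thm:formula} shows that all choices give the same period, so we never need to smooth the divisor.
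\end{remark}

\begin{theorem}[{\cite[Theorem 1.5]{Sano}}]
A Fano threefold whose singularities are ordinary terminal, that is, terminal and not of type cAx/4, admits a $\mathbb{Q}$-smoothing.
\end{theorem}

\section{The quantum period in terms of free curves}

Throughout this section we fix a terminal Fano variety $V$, an $\mathbb{R}$-Cartier divisor $D$, a big smooth open subset $V^\circ\subseteq V$, and an integer $d\geq2$. For $x\in V^\circ$, an \emph{extension of $F_d(V^\circ,x)$} is a class in $A_{d-2}(M_d(V,x))$ whose restriction to $F_d(V^\circ,x)$ is the fundamental class. The class of the closure of $F_d(V^\circ,x)$ is an example. The goal of the section is the following formula.

\begin{theorem}\label{thm:formula}
Assume that $V$ admits a $\mathbb{Q}$-smoothing. For general $x\in V^\circ$ and every extension $\alpha$ of $F_d(V^\circ,x)$, we have
$$
p_d(V,D)=\int_\alpha e^{-D}\,\psi^{d-2}.
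$$
\end{theorem}

We first show that all extensions give the same integral. We then exhibit one extension which gives $p_d(V,D)$.

\subsection{The dimension count}

We begin with irreducible curves. This is where terminality is used.

\begin{lemma}\label{lem:irreducible}
There is a dense open subset $U\subseteq V^\circ$ with the following property. For $x\in U$ and rational $0<m\leq d$, let $R_m(x)$ be the stack of all maps $(\mathbb{P}^1,p)\rightarrow(V,x)$ of degree $m$. Then:
\begin{enumerate}
\item $R_m(x)$ is empty if $m<2$;
\item $\dim R_m(x)\leq m-2$, and $\dim\bigl(R_m(x)\setminus F_m(V^\circ,x)\bigr)<m-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a projective resolution $\pi:W\rightarrow V$ which is an isomorphism over $V^\circ$ and such that $\pi^{-1}(V\setminus V^\circ)$ is a union of prime divisors $G_i$. These are exceptional because $V^\circ$ is big. Since $V$ is terminal,
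$$
K_W=\pi^*K_V+\sum a_iG_i,\qquad a_i>0.
$$
By Kodaira's lemma, $-\pi^*K_V\sim_{\mathbb{Q}}A+N$ with $A$ ample and $N$ effective. By Proposition \ref{prop:free}(2), some dense open subset $U\subseteq V^\circ\subseteq W$ meets neither $N$ nor any non-free rational curve of $A$-degree at most $d$.

Let $x\in U$ and $u\in R_m(x)$, and let $\tilde u$ be the lift of $u$ to $W$. Its image is contained neither in $N$ nor in any $G_i$. Hence $A\cdot\tilde u\leq m\leq d$, so $\tilde u$ is free. Its degree $\tilde m=-K_W\cdot\tilde u$ satisfies
$$
2\leq\tilde m=m-\sum a_i\,(G_i\cdot\tilde u)\leq m.
$$
This proves (1). If $\tilde m=m$, then $\tilde u$ misses every $G_i$, so $u\in F_m(V^\circ,x)$. By Proposition \ref{prop:free}(1), the lifts form finitely many families, each of dimension $\tilde m-2$. This proves (2).
\end{proof}

From now on, ``$x$ is general'' means that $x\in U$. The next statement is the terminal version of \cite[Lemma 2.4]{Wu26}. The tails of a stable map may move in families of excess dimension, but $\psi$ only depends on the root and its special points.

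\begin{proposition}\label{prop:vanishing}
Let $x\in U$, and let $S\subseteq M_d(V,x)$ be an integral closed substack of dimension $d-2$ which is disjoint from $F_d(V^\circ,x)$. Then $\int_S\psi^{d-2}=0$. Consequently, $\int_\alpha e^{-D}\psi^{d-2}$ has the same value for all extensions $\alpha$ of $F_d(V^\circ,x)$.
\end{proposition}

\begin{proof}
Two extensions differ by a linear combination of such classes $[S]$, and $e^{-D}$ is constant on each $S$. So it suffices to prove the first assertion.

By Lemma \ref{lem:irreducible}(2), a general member $u$ of $S$ has reducible domain. Let its root have degree $d_0\geq0$. Let its tails be attached at $q_1,\dots,q_k\in C_0$, where $k\geq1$, and have degrees $d_1,\dots,d_k>0$. Thus $d=d_0+\dots+d_k$. The $i$-th tail has a non-constant component whose image contains $u(q_i)$. Hence Lemma \ref{lem:irreducible}(1) gives
\begin{equation}\label{eq:tail}
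u(q_i)\in U\ \Longrightarrow\ d_i\geq2.
\end{equation}

Let $Q$ be the stack of genus zero stable maps to $V$ of degree $d_0$ with markings $p,q_1,\dots,q_k$ such that $p\mapsto x$. Gluing and projection give proper morphisms
$$
M_d(V,x)\xleftarrow{\ \gamma\ }Q\times_{V^k}\prod_{i=1}^k\overline{M}_{0,1}(V,d_i)\xrightarrow{\ \rho\ }Q.
$$
Gluing does not change the curve near $p$, so $\gamma^*\psi=\rho^*\psi$. Cutting the general member of $S$ at the points $q_i$, we find an integral closed substack $S'$ of the middle term which is generically finite over $S$, and whose general member has irreducible first curve $C_0$. The projection formula gives
$$
\deg(S'/S)\int_S\psi^{d-2}=\int_{\rho_*[S']}\psi^{d-2}.
$$
It remains to show that $\dim\rho(S')<d-2$, since then $\rho_*[S']=0$.

\textbf{Case $d_0=0$.} Every $q_i$ maps to $x$, so $2k\leq d$ by \eqref{eq:tail}. Hence $Q=\overline{M}_{0,k+1}$ has dimension $k-2<d-2$.

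\textbf{Case $d_0>0$.} By Lemma \ref{lem:irreducible}(2), the map $(C_0,p)\rightarrow(V,x)$ depends on at most $d_0-2$ parameters. Let $l$ be the number of tails of degree at least $2$. Their attaching points add at most $l$ parameters. The other attaching points add none, because by \eqref{eq:tail} they lie in the finite set $C_0\setminus u^{-1}(U)$. The sum $d_1+\dots+d_k$ is positive and at least $2l$, so it exceeds $l$. Hence
$$
\dim\rho(S')\leq d_0-2+l<d-2.\qedhere
$$
\end{proof}

\subsection{The comparison with Gromov-Witten invariants}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $x\in U$ and $F=F_d(V^\circ,x)$. By Proposition \ref{prop:vanishing}, it suffices to find one extension of $F$ for which the formula holds.

\textbf{Step 1: The orbifold case.} Suppose that $V$ has quotient singularities and that $p_d(V,D)$ is given by Definition \ref{def:orbifold}. Let $i:\{x\}\rightarrow\mathfrak{V}$ be the inclusion, and let $\mathcal{K}_{d,x}$ be the fibre of $\mathrm{ev}$ over $x$. Passing to coarse spaces gives a proper morphism $c:\mathcal{K}_{d,x}\rightarrow M_d(V,x)$ \cite[Theorem 1.4.1]{AV02}, and $c^*\psi=\psi$ by definition. Hence
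$$
p_d(V,D)=\int_\alpha e^{-D}\psi^{d-2},\qquad\text{where }\alpha=c_*\,i^![\mathcal{K}_d]^{vir}.
$$
A twisted stable map is representable, so its source has no stack structure if its image lies in the scheme $V^\circ$. Thus $c$ is an isomorphism over $F$. On the open locus of free maps to $V^\circ$, the obstruction space $H^1(u^*T_V)$ vanishes and $\mathrm{ev}$ is smooth. Hence $\alpha|_F=[F]$, and $\alpha$ is an extension.

\textbf{Step 2: The general case.} Take $(\mathcal{V},\mathcal{D})$ and $b\neq0$ as in Definition \ref{def:general}. Choose $x'\in V_b$ which is general in the sense of Lemma \ref{lem:irreducible}, applied to $V_b$ and its smooth locus. Join $x$ to $x'$ by an irreducible curve in $\mathcal{V}$. After base change to its normalization, we have a section $\sigma$ with $\sigma(0)=x$ and $\sigma(b)=x'$.

Let $\mathcal{M}\rightarrow B$ be the proper stack of stable maps whose fibre over $s$ is $M_d(V_s,\sigma(s))$. Let $\mathcal{F}\subseteq\mathcal{M}$ be the open substack of free maps to the smooth loci of the fibres. It is smooth over $B$ of relative dimension $d-2$ by Proposition \ref{prop:free}(1). Every component of its reduced closure $\mathcal{Z}\subseteq\mathcal{M}$ therefore dominates $B$, so $\mathcal{Z}$ is flat and proper over $B$. By conservation of number, applied to each connected component of $\mathcal{Z}$,
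$$
\int_{[\mathcal{Z}_0]}e^{-\mathcal{D}}\psi^{d-2}=\int_{[\mathcal{Z}_b]}e^{-\mathcal{D}}\psi^{d-2}.
$$
For $s=0,b$, the cycle $[\mathcal{Z}_s]$ restricts to the fundamental class on the open substack $\mathcal{F}_s=F_d(V_s^{\mathrm{sm}},\sigma(s))$. Hence the right side is $p_d(V_b,\mathcal{D}|_{V_b})=p_d(V,D)$ by Step 1. Since $F$ is open in $\mathcal{F}_0$, the class $[\mathcal{Z}_0]$ is the required extension.
\end{proof}

\section{Proof of the main theorem}

We first compare the closures of one family of free curves in two different varieties. The open subset in the following lemma need not be big.

\begin{lemma}\label{lem:closure}
Let $V_1$ and $V_2$ be terminal Fano varieties with a common smooth open subset $W$, and let $x\in W$. Let $\overline{F}_j$ be the closure of $F=F_d(W,x)$ in $M_d(V_j,x)$. Then
$$
\int_{\overline{F}_1}\psi^{d-2}=\int_{\overline{F}_2}\psi^{d-2}.
$$
\end{lemma}

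\begin{proof}
Let $\Gamma$ be the closure of the diagonal copy of $W$ in $V_1\times V_2$. Each projection $h_j:\Gamma\rightarrow V_j$ is an isomorphism over $W$. Let $\overline{F}$ be the closure of $F$ in the proper stack of stable maps $(C,p)\rightarrow(\Gamma,x)$ of bidegree $(d,d)$. Composing with $h_j$ and stabilizing \cite{BM96} gives a proper morphism $\overline{F}\rightarrow\overline{F}_j$ which is the identity on the dense open substack $F$. By the projection formula, it suffices to show that it pulls $\psi$ back to $\psi$.

Since $h_j^{-1}(x)=\{x\}$, a connected curve through $x$ cannot be contracted to a point by $h_j$. So a non-constant root stays non-constant. A constant root has at least two tails, each of which passes through $x$ and so stays non-constant. In both cases the root is not contracted by stabilization. Hence stabilization is an isomorphism near $p$, and it identifies the cotangent lines.
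\end{proof}

\begin{theorem}\label{thm:main}
Let $g:Y\dashrightarrow X$ be a birational map between terminal Fano varieties which admit $\mathbb{Q}$-smoothings, such that $g^{-1}$ contracts no divisor. Let $E$ be an effective $\mathbb{Q}$-Cartier divisor whose support is the union of the divisors contracted by $g$. Then, coefficient by coefficient,
$$
\lim_{r\to+\infty}\hat{G}_{Y,rE}(t)=\hat{G}_X(t).
$$
\end{theorem}

\begin{proof}
Let $W\subseteq Y$ be the largest smooth open subset on which $g$ is an open immersion, and identify $W$ with its image in $X$. Since $g^{-1}$ contracts no divisor, $W$ is big in $X$. On $Y$ we have $Y\setminus W=\operatorname{Supp}E\cup Z$ with $Z$ closed of codimension at least two. Thus $Y^\circ=Y^{\mathrm{sm}}\setminus Z$ is big in $Y$, and $W=Y^\circ\setminus\operatorname{Supp}E$.

Fix $d\geq2$, and choose $x\in W$ general for both $(Y,Y^\circ)$ and $(X,W)$. Let $S_1,\dots,S_n$ be the connected components of the smooth stack $F_d(Y^\circ,x)$, and let $\epsilon_i$ be the value of $E\cdot u$ on $S_i$. Theorem \ref{thm:formula} for $(Y,Y^\circ)$ gives
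$$
p_d(Y,rE)=\sum_{i=1}^n e^{-r\epsilon_i}\int_{\overline{S}_i}\psi^{d-2}.
$$
A member of $S_i$ is an irreducible curve through the point $x\notin\operatorname{Supp}E$. Hence $\epsilon_i\geq0$, with equality exactly when the curve misses $E$, that is, lies in $W$. The components with $\epsilon_i=0$ therefore make up $F=F_d(W,x)$. Write $\overline{F}_Y$ and $\overline{F}_X$ for its closures in $M_d(Y,x)$ and $M_d(X,x)$. Then
$$
\lim_{r\to+\infty}p_d(Y,rE)=\int_{\overline{F}_Y}\psi^{d-2}=\int_{\overline{F}_X}\psi^{d-2}=p_d(X,0).
$$
The second equality is Lemma \ref{lem:closure}, and the third is Theorem \ref{thm:formula} for $(X,W)$.
\end{proof}

\section{Applications}

For a Laurent polynomial $f$, let $\hat{P}_f(t)=\sum_{d\geq0}c(f^d)\,t^d$, where $c$ denotes the constant term. The \emph{period condition} for $f$ to be a Landau-Ginzburg model of $(V,D)$ is $\hat{P}_f=\hat{G}_{V,D}$.

\begin{corollary}\label{cor:LG}
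In the setting of Theorem \ref{thm:main}, let $f_r$ be Laurent polynomials, with monomials in a fixed finite set, such that $\hat{P}_{f_r}=\hat{G}_{Y,rE}$. If $f=\lim_{r\to+\infty}f_r$ exists, then $\hat{P}_f=\hat{G}_X$.
\end{corollary}

\begin{proof}
Each $c(f_r^d)$ is a polynomial in the coefficients of $f_r$. Hence $\hat{P}_f=\lim\hat{P}_{f_r}$, and Theorem \ref{thm:main} applies.
\end{proof}

In particular, this applies to the members $\widetilde{f}_{Y,rE}$ of a parametrized toric Landau-Ginzburg model of $Y$.

\begin{example}[The weighted projective space $\mathbb{P}(1,1,1,2)$]
Let $Y=\mathbb{P}_{\mathbb{P}^2}(\mathcal{O}\oplus\mathcal{O}(2))$, and let $g:Y\rightarrow X=\mathbb{P}(1,1,1,2)$ contract the negative section $E$. Givental's formula for smooth toric Fano varieties \cite{Giv98} gives
$$
\hat{G}_{Y,rE}(t)=\sum_{a,b\geq0}\frac{(5a+2b)!}{(a!)^3\,(2a+b)!\,b!}\,e^{-rb}\,t^{5a+2b}.
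$$
This is the period of $x+y+z+\frac{1}{xyz^2}+\frac{e^{-r}}{z}$. Letting $r\to+\infty$, we recover from the smooth variety $Y$ the known orbifold period
$$
\hat{G}_X(t)=\sum_{a\geq0}\frac{(5a)!}{(a!)^3\,(2a)!}\,t^{5a},
$$
which is the period of $x+y+z+\frac{1}{xyz^2}$.
\end{example}

\end{document}
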